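\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\allowdisplaybreaks

\title[On infinite product expansions]{On infinite product expansions of string functions and minimal model characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Virasoro minimal model characters, which $A_1^{(1)}$ string functions, and which vacuum characters of simply laced $W$-algebra minimal models are infinite products with bounded exponents. There are exactly twenty-two such string functions. Four of them, at levels $7$ and $16$, give evaluations of Hecke-type double sums that appear to be new. For simply laced $W$-algebras of rank at least two, we obtain the converse of a conjecture of Eholzer and Skoruppa, apart from three models of type $E_8$.
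\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Notation}

Throughout, $\tau$ lies in the upper half-plane $\HH$, $q^{\xi}:=e^{2\pi i\xi\tau}$, and $\zeta_n:=e^{2\pi i/n}$. We write
\begin{gather*}
(x;q)_n:=\prod_{i=0}^{n-1}(1-q^ix),\qquad j(x;q):=(x;q)_\infty(q/x;q)_\infty(q;q)_\infty,\\
J_{a,m}:=j(q^a;q^m),\quad \Jb_{a,m}:=j(-q^a;q^m),\quad J_m:=(q^m;q^m)_\infty,\quad \eta:=q^{1/24}J_1,\\
f_{a,b,c}(x,y,q):=\Big(\sum_{r,s\ge0}-\sum_{r,s<0}\Big)(-1)^{r+s}x^ry^sq^{a\binom r2+brs+c\binom s2},
\end{gather*}
and $U_n(x):=\sin((n+1)\pi x)/\sin(\pi x)$. A \emph{conjugate} of an algebraic number is a Galois conjugate over $\Q$. The symbol $q^*$ denotes a rational power of $q$ whose value is not needed.

\section{Introduction}\label{section:intro}

Some characters of infinite-dimensional Lie algebras are infinite products, the two Rogers--Ramanujan functions being the best known. There are good methods for proving such a formula once it has been guessed. Much less is known about when a list of formulas is complete. We settle this for three classical families.

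\begin{definition}
A \emph{modular series} of weight $\kappa\in\frac12\Z$ is a holomorphic function $F\in q^{\alpha}(1+q\Z[[q]])$ on $\HH$, with $\alpha\in\Q$, such that $F/\eta^{2\kappa}$ is a modular function for a congruence subgroup. Its \emph{exponents} are the integers $e(n)$ defined formally by
\[
F=q^\alpha\prod_{n\ge1}(1-q^n)^{e(n)}.
\]
We call $F$ a \emph{product} if its exponents are bounded.
\end{definition}

\noindent Nothing is assumed about the shape of the product. By Proposition \ref{prop:unit}, a modular series that is not a product has a zero in $\HH$ and satisfies $\limsup|e(n)|^{1/n}>1$.

For coprime $p,p'\ge2$, the characters of the Virasoro minimal model are given by
\begin{equation}\label{eq:vir}
\eta\chi^{p,p'}_{r,s}=\sum_{n\in\Z}\Big(q^{(2pp'n+p'r-ps)^2/4pp'}-q^{(2pp'n+p'r+ps)^2/4pp'}\Big),
\end{equation}
where $0<r<p$ and $0<s<p'$. Christe \cite{C} found the cases in which the triple or quintuple product identity applies. He also showed that no other case factors into distinct terms $(q^a;q^b)_\infty$; see \cite[Section 2.1]{BF2}. Bytsko and Fring \cite{BF1} pointed out that this argument presupposes the shape of the product, and they left other factorizations open. There are none.

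\begin{theorem}\label{theorem:vir}
The character $\chi^{p,p'}_{r,s}$ is a product if and only if $r/p$ or $s/p'$ belongs to $\{\frac13,\frac12,\frac23\}$.
\end{theorem}

Next let $c^N_{\ell,m}$ be the $A_1^{(1)}$ string function of level $N\ge1$, where $0\le\ell\le N$ and $m\equiv\ell\pmod 2$. Kac and Peterson \cite{KP} showed that $\eta^3c^N_{\ell,m}$ is one of Hecke's indefinite modular forms. In the notation of \cite{HM,MPS},
\[
\eta^3c^N_{\ell,m}=q^{\frac{(\ell+1)^2}{4(N+2)}-\frac{m^2}{4N}}S^N_{\ell,m},\qquad
S^N_{\ell,m}:=f_{1,N+1,1}\big(q^{1+\frac{\ell+m}2},q^{1+\frac{\ell-m}2},q\big).
\]
Because $c^N_{\ell,m}=c^N_{\ell,-m}=c^N_{N-\ell,N+m}$, it is enough to consider
\begin{equation}\label{eq:range}
0\le m<\ell\le N\qquad\text{or}\qquad 0\le m=\ell\le N/2.
\end{equation}
Kac and Peterson evaluated several of these functions as products \cite[pp.~219--220]{KP}. We give the complete list.

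\begin{theorem}\label{theorem:string}
In the range \eqref{eq:range}, exactly twenty-two string functions are products. They are given by $S^1_{0,0}=J_1^2$ and
\begin{align*}
S^2_{0,0}&=J_{1,2}\Jb_{3,8}, & S^2_{1,1}&=J_1J_2, & S^2_{2,0}&=J_{1,2}\Jb_{1,8},\\
S^3_{1,1}&=J_1J_{6,15}, & S^3_{3,1}&=J_1J_{3,15}, & &\\
S^4_{1,1}&=J_1\Jb_{3,8}, & S^4_{3,1}&=J_1\Jb_{1,8}, & &\\
S^4_{2,0}&=J_1\Jb_{1,6}, & S^4_{2,2}&=J_1\Jb_{2,6}, & S^4_{4,2}&=J_1\Jb_{6,24},\\
S^6_{3,1}&=J_2J_{3,12}, & S^6_{3,3}&=J_{1,4}\Jb_{3,6}, & S^6_{5,3}&=J_{2,4}\Jb_{6,24},\\
S^7_{2,2}&=\frac{J_3J_{21}J_{1,7}}{J_{3,21}}, & S^7_{5,3}&=\frac{J_3J_{21}J_{2,7}}{J_{6,21}}, & S^7_{5,1}&=\frac{J_3J_{21}J_{3,7}}{J_{9,21}},\\
S^8_{4,2}&=J_2J_{10}, & & & &\\
S^{10}_{5,1}&=J_{4,10}J_{3,15}, & S^{10}_{5,3}&=J_{2,10}J_{6,15}, & S^{10}_{7,5}&=J_2\Jb_{5,20},\\
S^{16}_{8,4}&=J_{12}J_{3,12}. & & & &
\end{align*}
\end{theorem}

\noindent Evaluations at levels $1$, $2$, $3$, $4$, $6$, $8$ and $10$ occur in \cite{KP,MPS,M}, and we claim no novelty for the formulas at those levels. We have not found the formulas at levels $7$ and $16$ in the literature.

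Finally let $\g$ be a simply laced simple Lie algebra of rank $r\ge2$, with Coxeter number $h$, Weyl group $W$, root lattice $Q$, and Weyl vector $\rho$. Roots have norm $2$. For coprime $p,p'\ge h$, the vacuum character of the $(p,p')$ minimal model of the principal $W$-algebra of $\g$ is $K_{p,p'}/\eta^r$ \cite{FKW}, where
\begin{equation}\label{eq:K}
K_{p,p'}=K_{p',p}:=\sum_{w\in W}\sum_{\alpha\in Q}\det(w)\,q^{\frac{pp'}2\left|\alpha+\frac{w\rho}p-\frac{\rho}{p'}\right|^2}.
\end{equation}
Eholzer and Skoruppa \cite{ES} began the systematic study of models whose characters are all products. They gave an algorithm that tests one character at a time, and they conjectured that all characters are products when $p=h$. This assertion follows from the Macdonald identities; compare \cite{KW}. For the converse, the vacuum character alone is enough.

\begin{theorem}\label{theorem:W}
Let $h\le p<p'$ be coprime. The vacuum character $K_{p,p'}/\eta^r$ is a product if and only if either $p=h$, or $\g=E_8$, $p=31$ and $p'\in\{32,33,34\}$. In the last three cases it equals, up to a power of $q$,
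\begin{equation}\label{eq:E8}
\frac{\Jb_{3,8}}{J_2},\qquad \frac{J_{1,11}}{J_1},\qquad \frac{J_{17}J_{1,17}}{J_1J_{8,17}}.
\end{equation}
\end{theorem}

\noindent The functions \eqref{eq:E8} are known vacuum characters, of central charges $1/2$, $-232/11$ and $-944/17$ \cite[Section 3]{ES}. Theorem \ref{theorem:W} and the Macdonald identities give at once:

\begin{corollary}
Exclude these three models of type $E_8$. Then all characters of the $(p,p')$ minimal model of $\g$ are products if and only if $\min(p,p')=h$.
\end{corollary}

\noindent We do not treat algebras that are not simply laced, or individual non-vacuum characters in rank at least two.

The three proofs use one idea. If $F$ is a product, then $\log F(-1/\tau)$ is essentially a Lambert series whose coefficients come from the finite Fourier transform of the exponents. Since the exponents are rational, the Galois group permutes the values of this transform. For our three families $F(-1/\tau)$ begins with a few widely spaced terms, and these almost always violate the symmetry. The leading term of $F(-1/\tau)$ was used to constrain products in \cite{BF1,BF2}; here the later terms do the work. Our treatment of quantum dimensions uses the Galois symmetry familiar from \cite{CG}.

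Section \ref{section:prelim} contains the criterion, a lemma for verifying identities, and the facts that we need about quantum dimensions. Theorems \ref{theorem:vir}, \ref{theorem:string} and \ref{theorem:W} are proved in Sections \ref{section:vir}, \ref{section:string} and \ref{section:W}.

\section{Preliminaries}\label{section:prelim}

\subsection{Properties of products}

The first proposition is known; see \cite{ES}. We include the short deduction from the theory of modular units.

\begin{proposition}\label{prop:unit}
For a modular series $F$, the following are equivalent:
\begin{enumerate}
\item[(i)] $F$ is a product;
\item[(ii)] $\limsup|e(n)|^{1/n}\le1$;
\item[(iii)] $F$ has no zero in $\HH$;
\item[(iv)] $e$ extends to an even periodic function on $\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only (iii)$\Rightarrow$(iv) needs an argument. Here $F/\eta^{2\kappa}$ is a modular unit. By \cite[Chapter 4]{KL}, some positive power of it is a constant times a product of integral powers of Siegel functions. Up to a constant and a power of $q$, a Siegel function is
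\[
\prod_{0<n\in a+\Z}(1-\zeta q^n)\prod_{0<n\in -a+\Z}(1-\zeta^{-1}q^n),
\]
with $a\in\Q$ and $\zeta$ a root of unity. As $F$ has rational coefficients, we may multiply this expression for a power of $F$ by all of its conjugates. The product of $1-\zeta'X$ over the conjugates $\zeta'$ of $\zeta$ is a product of integral powers of binomials $1-X^d$. Hence a multiple of $e$ is a linear combination of the even periodic functions $\mathbf 1_{da+d\Z}+\mathbf 1_{-da+d\Z}$.
\end{proof}

For any modular series there is an integer $M\ge1$ such that
\begin{equation}\label{eq:G}
F(-1/\tau)=C\tau^\kappa q^\beta G,\qquad G=1+\sum_{n\ge1}b(n)z^n,\qquad z:=q^{1/M}.
\end{equation}
We call $G$ the \emph{dual series} of $F$, and we define numbers $A(n)$ formally by
\[
\log G=\sum_{n\ge1}A(n)\frac{z^n}{1-z^n}.
\]
Thus the coefficient of $z^n$ in $\log G$ is $\sum_{d\mid n}A(d)$.

\begin{proposition}\label{prop:fourier}
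Let $F$ be a product. Then $G$ is a series in $q^{1/M}$ if and only if $M$ is a period of $e$. In that case
\[
24\beta=\frac1M\sum_{a\bmod M}e(a),\qquad nA(n)=-\sum_{a\bmod M}e(a)\zeta_M^{an}.
\]
\end{proposition}

\begin{proof}
Let $L$ be a period of $e$, and put
\[
P_a:=\prod_{0<n\equiv a\ (L)}(1-q^n)\prod_{0<n\equiv-a\ (L)}(1-q^n).
\]
Since $e$ is even, $F^2=q^{2\alpha}\prod_{a\bmod L}P_a^{e(a)}$. By Jacobi's imaginary transformation, $P_a(-1/\tau)$ equals
\[
q^{1/12L}\prod_{m\ge1}(1-\zeta_L^aq^{m/L})(1-\zeta_L^{-a}q^{m/L})
\]
times a constant, a power of $\tau$, and a power of $e^{-2\pi i/\tau}$. Comparing with \eqref{eq:G} as $\tau\to i\infty$, we obtain the value of $\beta$ and
\[
G=\prod_{a\bmod L}\ \prod_{m\ge1}(1-\zeta_L^aq^{m/L})^{e(a)}.
\]
Therefore
\[
\log G=-\sum_{n\ge1}\frac{\widehat e(n)}{n}\cdot\frac{q^{n/L}}{1-q^{n/L}},\qquad \widehat e(n):=\sum_{a\bmod L}e(a)\zeta_L^{an}.
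\]
Choose $L$ divisible by $M$. Then $G$ is a series in $q^{1/M}$ exactly when $\widehat e$ is supported on the multiples of $L/M$, that is, when $M$ is a period of $e$. We may then take $L=M$.
\end{proof}

\begin{corollary}\label{cor:test}
Let $F$ be a product, and let $n_1$ be the least index with $b(n_1)\ne0$.
\begin{enumerate}
\item[(a)] If $g=\gcd(n,M)$, then $nA(n)$ lies in $\Q(\zeta_{M/g})$ and is a conjugate of $gA(g)$.
\item[(b)] If $\gcd(n,M)<n_1$, then $A(n)=0$.
\item[(c)] The number $d=M/n_1$ is an integer, and $b(n_1)\in\Q(\zeta_d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $n\equiv ug\pmod M$ for some $u$ prime to $M$, so (a) follows from Proposition \ref{prop:fourier}. Since $A(n)=0$ for $n<n_1$ and $A(n_1)=b(n_1)$, parts (b) and (c) follow from (a).
\end{proof}

To verify identities we use the following form of the valence formula.

\begin{lemma}\label{lemma:valence}
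Let $d\ge3$. Let $F_1,F_2\in q^\alpha\C[[q]]$ be modular series of weight $\kappa$ that are holomorphic at all cusps, and suppose that both $F_i(-1/\tau)$ lie in $\tau^\kappa q^\beta\C[[q^{1/d}]]$. If the order of $F_1-F_2$ in $q$ exceeds
\[
\frac{\kappa d^2}{24}\prod_{\substack{l\mid d\\ l\text{ prime}}}(1-l^{-2}),
\]
then $F_1=F_2$.
\end{lemma}

\begin{proof}
Some power of $F_1-F_2$ is a holomorphic modular form of even weight for a group $\Gamma(L)$, with $d\mid L$, and is also invariant under $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $V=\left(\begin{smallmatrix}1&0\\d&1\end{smallmatrix}\right)$. These two matrices generate $\Gamma_1(d)$ modulo $L$. To see this, we may work modulo a power of a prime $l$. If $l\nmid d$, they generate $\mathrm{SL}_2$. If $l\mid d$, an element of $\Gamma_1(d)$ has the unit $1+xd$ as its upper left entry for some $x$, and it is then of the form $V^aT^xVT^b$. The valence formula for $\Gamma_1(d)$ gives the result.
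\end{proof}

\subsection{Properties of quantum dimensions}

Let $P$ be the weight lattice of $\g$, let $\theta$ be the highest root, and write $\hgt\alpha=(\alpha,\rho)$. Let $1=m_1\le\dots\le m_r=h-1$ be the Coxeter exponents. Fix $p>h$ and put $k=p-h$. The number of roots of height $u>0$ is $\#\{i:m_i\ge u\}$, and $m_i+m_{r+1-i}=h$. Hence, for $0<u<p$,
\begin{equation}\label{eq:count}
\#\{\text{roots }\alpha:\hgt\alpha\equiv u\!\!\pmod p\}=r-\#\{i:u-k<m_i<u\}.
\end{equation}

For a dominant weight $\nu$, the \emph{quantum dimension}
\[
D_p(\nu):=\prod_{\alpha>0}\frac{\sin(\pi(\nu+\rho,\alpha)/p)}{\sin(\pi(\rho,\alpha)/p)}
\]
is the value at $\exp(2\pi i\rho/p)$ of the irreducible character with highest weight $\nu$. It is totally real. Let $P_k$ be the set of dominant $\nu$ with $(\nu,\theta)\le k$. This set is a basis of the level $k$ fusion ring, whose structure constants are nonnegative integers. We recall three facts from \cite[Chapters 14 and 16]{DMS}.

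First, $D_p$ is a homomorphism of the fusion ring, with $D_p(\nu)=D_p(\nu^*)>0$ on $P_k$. So $D_p(\nu)$ is the Perron--Frobenius eigenvalue of a nonnegative integer matrix, and
\begin{equation}\label{eq:PF}
|\sigma D_p(\nu)|\le D_p(\nu)\qquad(\nu\in P_k)
\end{equation}
for every automorphism $\sigma$ of $\overline{\Q}$. Second,
\begin{equation}\label{eq:global}
\sum_{\mu\in P_k}D_p(\mu)^2=p^r\,|P/Q|\prod_{\alpha>0}\big(2\sin(\pi\hgt\alpha/p)\big)^{-2}.
\end{equation}
Third, let $t(\mu)$ be the number of nonzero affine Dynkin labels of $\mu\in P_k$. For $k\ge2$ the Kac--Walton formula gives
\begin{equation}\label{eq:adjoint}
\theta\times\mu=(t(\mu)-1)\,\mu+\sum_{\substack{\alpha\text{ a root}\\ \mu+\alpha\in P_k}}(\mu+\alpha).
\end{equation}
Indeed, the zero weight contributes $r$ copies of $\mu$, a weight $\mu+\alpha$ with a label $-1$ contributes nothing, and each of the $r+1-t(\mu)$ weights with a label $-2$ removes one copy of $\mu$.

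\begin{lemma}\label{lemma:rigid}
Let $\nu$ be dominant with $0<(\nu,\theta)<k$, and let $\sigma\zeta_p=\zeta_p^u$ with $0<u<p$. If $\sigma$ fixes $D_p(\nu)^2$, then no $m_i$ lies strictly between $u-k$ and $u$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $\mu\in P_k$ such that $\sigma$ fixes $D_p(\mu)$. If $\sigma$ fixes $D_p(\mu)D_p(\mu')$, then by \eqref{eq:PF} every constituent of $\mu\times\mu'$ lies in $\Sigma$. Since $t(\nu)\ge2$, equation \eqref{eq:adjoint} shows that $\theta$ is a constituent of $\nu\times\nu^*$. Hence $\theta\in\Sigma$.

For every nonzero dominant $\mu\in Q$ there is a positive root $\alpha$ with $\mu-\alpha$ dominant \cite{S}. By \eqref{eq:adjoint} and induction on the height, $P_k\cap Q\subset\Sigma$. All constituents of $\mu\times\mu^*$ lie in $Q$, so $\sigma$ fixes $D_p(\mu)^2$ for every $\mu\in P_k$. Thus $\sigma$ and $\sigma^{-1}$ fix \eqref{eq:global}.

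Let $uv\equiv1\pmod p$. No root has $(v\rho,\alpha)\equiv0\pmod p$, so $v\rho\equiv w(\lambda+\rho)\pmod{pQ}$ for some $w\in W$ and $\lambda\in P_k$. The invariance of \eqref{eq:global} under $\sigma^{-1}$ says that $D_p(\lambda)=1$. Then $\theta$ is not a constituent of $\lambda\times\lambda^*$, and \eqref{eq:adjoint} gives $t(\lambda)=1$. Consequently $r$ of the roots $\alpha_1,\dots,\alpha_r,-\theta$ have inner product $\equiv1\pmod p$ with $\lambda+\rho$. Their images under $w$ have height $\equiv u\pmod p$, and the claim follows from \eqref{eq:count}.
\end{proof}

Let $\delta:=\max_i(m_{i+1}-m_i)$. It equals $1$, $2$, $3$, $4$, $6$ in types $A$, $D$, $E_6$, $E_7$, $E_8$. We call $p$ \emph{large} if $p>h+\delta$.

\begin{corollary}\label{cor:large}
Let $p$ be large, let $\nu$ be as in Lemma \ref{lemma:rigid}, and suppose that $D_p(\nu)^2\in\Q(\zeta_d)$. Then $p\mid d$, or $p\equiv2\pmod4$ and $p\mid 2d$, or $p=6$.
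\end{corollary}

\begin{proof}
If $2\le u\le p-2$, then $m_1<u$ and $m_r>u-k$. As $k>\delta$, some $m_i$ lies strictly between $u-k$ and $u$. Put $g=\gcd(p,d)$. By Lemma \ref{lemma:rigid}, the kernel of $(\Z/p)^\times\to(\Z/g)^\times$ is contained in $\{\pm1\}$. If it is trivial, then $p=g$, or $p=2g$ with $g$ odd. Otherwise $g\le2$ and $(\Z/p)^\times=\{\pm1\}$, which forces $p=6$ because $p\ge5$.
\end{proof}

\section{Proof of Theorem \ref{theorem:vir}}\label{section:vir}

Put $x=r/p$ and $y=s/p'$. Reducing these fractions to lowest terms only rescales $\tau$ in \eqref{eq:vir}. By Proposition \ref{prop:unit}(iii), we may assume that they are reduced. The triple and quintuple product identities give
\begin{align*}
\eta\chi^{2,p'}_{1,s}&=q^*J_{s,p'},\\
\eta\chi^{3,p'}_{1,s}=\eta\chi^{3,p'}_{2,p'-s}&=q^*J_{s,2p'}J_{2p'-2s,4p'}/J_{4p'},
\end{align*}
and \eqref{eq:vir} is symmetric in $(p,r)$ and $(p',s)$. It remains to exclude $p,p'\ge4$.

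By Poisson summation, the dual series of \eqref{eq:vir}, with $M=4pp'$, is
\[
G=\sum_{n\ge0}U_n(x)U_n(y)z^{n(n+2)}=1+b(3)z^3+b(8)z^8+O(z^{15}).
\]
Hence
\[
A(11)=-b(3)b(8)=-\phi(\cos\pi x)\,\phi(\cos\pi y),\qquad\phi(t):=2t(4t^2-1),
\]
and this is nonzero because $p,p'\ge4$.

Suppose that the character is a product. Corollary \ref{cor:test}(b) gives $11\mid M$, say $11\mid p$. The field $L=\Q(\zeta_{M/11})$ contains $\cos\pi y$, and it contains $A(11)$ by Corollary \ref{cor:test}(a). So $\phi(\cos\pi x)\in L$, and $e^{\pi ix}$ has degree at most $6$ over $L$. On the other hand, $e^{2\pi ix}$ is a primitive $p$-th root of unity and $11\nmid 4p'$. Thus $L(e^{2\pi ix})=\Q(\zeta_M)$, which has degree $10$ or $11$ over $L$. This is a contradiction. \qed

\section{Proof of Theorem \ref{theorem:string}}\label{section:string}

Write $F_{\ell,m}=\eta^3c^N_{\ell,m}$, and put
\[
x=\frac{\ell+1}{N+2},\qquad y=\frac mN,\qquad M=2N(N+2),\qquad U_j=U_j(x).
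\]
The transformation law of \cite{KP} reads
\begin{equation}\label{eq:Slaw}
F_{\ell,m}(-1/\tau)=C\tau\sum_{\ell'=0}^N\ \sum_{\substack{m'\bmod 2N\\ m'\equiv\ell'\ (2)}}U_{\ell'}\cos(\pi m'y)\,F_{\ell',m'}(\tau),
\end{equation}
with $C\ne0$. The summand is invariant under the fixed-point-free involution $(\ell',m')\mapsto(N-\ell',N+m')$. As representatives we take the pairs $(j,j)$ with $0\le j<N$ and the pairs with $|m'|<\ell'$. For these,
\begin{equation}\label{eq:n}
F_{\ell',m'}\in q^{\frac1{4(N+2)}}z^{n}(1+q\Z[[q]]),\qquad n=\frac{N\ell'(\ell'+2)-(N+2)m'^2}{2}.
\end{equation}
If $\ell'=i+j$ and $m'=j-i$, then $n=N(2ij+i+j)-(i-j)^2$. It follows that for $N\ge3$ the dual series is
\begin{equation}\label{eq:Gstring}
G=1+\sum_{1\le j\le N/2}2U_j\cos(\pi jy)\,z^{j(N-j)}+U_2z^{4N}+O(z^{7N-1}),
\end{equation}
where the term $j=N/2$, if present, is halved.

\smallskip
We first prove that the list is complete. It contains every pair \eqref{eq:range} with $N\le2$, so let $N\ge3$, and suppose that $F_{\ell,m}$ is a product.

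\emph{Case 1: $x\ne\frac12$ and $y\ne\frac12$.} Here $n_1=N-1$. By Corollary \ref{cor:test}(c), $N-1$ divides $2N(N+2)$ and hence divides $6$. So $N\in\{3,4,7\}$.

For $N=3$ the unlisted pairs are $(0,0)$ and $(2,0)$. Then $M=30$ and $G=1+bz^2+O(z^{12})$ with $b=1\pm\sqrt5$. The number $4A(4)=-2b^2-4b=-16\mp8\sqrt5$ is not a conjugate of $2A(2)=2b$, contrary to Corollary \ref{cor:test}(a).

For $N=4$ the unlisted pairs are $(0,0)$ and $(4,0)$. Then $M=48$ and $G=1\pm2\sqrt3z^3+2z^4+O(z^{16})$. So $A(7)\ne0$, contrary to Corollary \ref{cor:test}(b).

For $N=7$ we have $M=126$ and $n_1=6$. Since $\gcd(10,126)=2$, the number $A(10)=2U_2\cos2\pi y$ vanishes. Hence $U_2=0$ and $\ell\in\{2,5\}$. The only such unlisted pair is $(2,0)$, for which $G=1+2z^6-2z^{12}+O(z^{28})$. Here $12A(12)=-72$ is not a conjugate of $6A(6)=12$.

In the remaining cases $x$ or $y$ equals $\frac12$. Then $N$ is even, and the terms of \eqref{eq:Gstring} with odd $j$ vanish. All such pairs with $N\le6$ are listed, so we assume that $N\ge8$.

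\emph{Case 2: $U_2\cos2\pi y\ne0$.} Here $n_1=2(N-2)$, so $N-2$ divides $8$ and $N=10$. The unlisted pairs are $(5,5)$ and $(9,5)$. For both, $y=\frac12$ and $U_4=1$, so
\[
G=1-2U_2z^{16}+2z^{24}+U_2z^{40}+O(z^{69}).
\]
Thus $A(56)=b(16)^2b(24)-b(16)b(40)=10U_2^2\ne0$. As $\gcd(56,240)=8<n_1$, this contradicts Corollary \ref{cor:test}(b).

\emph{Case 3: $U_2\cos2\pi y=0$.} Since $m\le\ell$, either $(x,y)=(\frac12,\frac14)$ or $(x,y)=(\frac23,\frac12)$. The condition $\ell\equiv m\pmod2$ gives $8\mid N$ in the first case and $N\equiv10\pmod{12}$ in the second. In both, $U_4\cos4\pi y=-1$, so $n_1=4(N-4)$ and $N-4$ divides $24$. This leaves
\[
(N,\ell,m)=(8,4,2),\quad(16,8,4),\quad(10,7,5),
\]
all of which are listed.

\smallskip
We now prove the twenty-two identities with Lemma \ref{lemma:valence}. Each $F_{\ell,m}$ is holomorphic at the cusps, by \eqref{eq:Slaw} and \eqref{eq:n}. The functions $q^{m/24}J_m$, $q^{(m-2a)^2/8m}J_{a,m}$ and $q^{(m-2a)^2/8m}\Jb_{a,m}$ are holomorphic forms of weight $\frac12$. With these normalizations, the two sides of each identity begin with the same power $q^\alpha$, and $\alpha>0$.

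For the listed pairs, the coefficient $U_{\ell'}\cos(\pi m'y)$ in \eqref{eq:Slaw} vanishes unless the condition in the second column below holds. By \eqref{eq:n}, the dual series is then a series in $q^{1/d}$.
\[
\begin{array}{c|c|c|c}
N&\text{condition}&d&B\\ \hline
1&\text{none}&6&1\\
2&\text{none}&16&8\\
3&\text{none}&15&8\\
4\ (\ell\text{ odd})&3\nmid\ell'+1&16&8\\
4\ (\ell\text{ even}),\ 6&2\mid\ell'&12&4\\
7&3\nmid\ell'+1&21&23\\
8&4\mid m'&10&3\\
10&2\mid\ell'&30&24\\
16&4\mid m'&36&36
\end{array}
\]
The exponents of each right-hand side have period $d$ and mean $6/(N+2)$. By Proposition \ref{prop:fourier}, both sides therefore have expansions at the cusp $0$ of the form required by Lemma \ref{lemma:valence}, with $\beta=1/(4N+8)$. For $N=7$ we first multiply the identity by its denominator. This gives holomorphic forms of weight $\frac32$ with $\alpha>1$, for which the bound in the lemma is $24$.

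So in every case it suffices to check the identity of Theorem \ref{theorem:string} modulo $q^B$. Outside levels $7$, $10$ and $16$, this involves at most eight coefficients, which are read off from the definitions. At those three levels the two sides have the following common expansions:
\begin{align*}
S^7_{2,2}&=1-q-2q^6+q^7+q^{10}+q^{13}+q^{18}-q^{22}+O(q^{23}),\\
S^7_{5,3}&=1-q^2-q^3+q^8-q^9+2q^{11}+q^{15}-q^{18}-2q^{20}+q^{21}+O(q^{23}),\\
S^7_{5,1}&=1-2q^3-q^4+q^7+2q^9+q^{10}-q^{12}-q^{16}+q^{22}+O(q^{23}),\\
S^{10}_{5,1}&=1-q^3-q^4-q^6+q^7+q^9-q^{12}+q^{16}+2q^{18}+q^{22}+O(q^{24}),\\
S^{10}_{5,3}&=1-q^2-q^6-q^9+q^{11}+2q^{14}+q^{17}-q^{20}-q^{23}+O(q^{24}),\\
S^{10}_{7,5}&=1-q^2-q^4+q^5-q^7-q^9+q^{10}+q^{14}+2q^{15}-q^{17}+O(q^{24}),\\
S^{16}_{8,4}&=1-q^3-q^9-q^{12}+q^{15}+q^{18}+q^{21}-q^{24}+q^{27}+q^{33}+O(q^{36}).
\end{align*}
This completes the proof. \qed

\section{Proof of Theorem \ref{theorem:W}}\label{section:W}

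For every integer $p'\ge h$, coprime to $h$ or not, the Macdonald identity gives
\begin{equation}\label{eq:macdonald}
K_{h,p'}=q^*J_{p'}^r\prod_{\alpha>0}(q^{\hgt\alpha};q^{p'})_\infty(q^{p'-\hgt\alpha};q^{p'})_\infty .
\end{equation}
This settles $p=h$. For $p>h$, Poisson summation in \eqref{eq:K} and the Weyl character formula show that $K_{p,p'}$ has $\beta=|\rho|^2/2pp'$ and dual series
\begin{equation}\label{eq:GK}
G=\sum_{\nu\text{ dominant}}D_p(\nu)D_{p'}(\nu)\,q^{(\nu,\nu+2\rho)/2pp'}.
\end{equation}
In the next three subsections we assume that $K_{p,p'}$ is a product.

\subsection{The case $p\ge h+2$}

Let $\gamma$ be the least positive value of $(\nu,\nu+2\rho)/2$. It is attained only at the highest weight $\nu_1$ of a smallest nontrivial representation and at the images of $\nu_1$ under diagram automorphisms. We have $(\nu_1,\theta)=1$, except that $(\nu_1,\theta)=2$ for $E_8$. The last row below lists the integers $\ge h+2$ that are not large.
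\[
\begin{array}{c|c|c|c|c|c}
\g&A_{n-1}&D_n&E_6&E_7&E_8\\ \hline
h&n&2n-2&12&18&30\\
\gamma&(n^2-1)/2n&(2n-1)/2&26/3&57/4&30\\
\text{not large}&\text{none}&2n&14,15&20,21,22&32,\dots,36
\end{array}
\]
By Corollary \ref{cor:test}(c), $d=pp'/\gamma$ is an integer and $D_p(\nu_1)D_{p'}(\nu_1)\in\Q(\zeta_d)$. By \eqref{eq:PF}, an automorphism that fixes this product fixes the square of each factor. So both squares lie in $\Q(\zeta_d)$. The numerator of $\gamma$ in lowest terms is
\[
\gamma_0=\frac p{\gcd(p,d)}\cdot\frac{p'}{\gcd(p',d)}.
\]
By Corollary \ref{cor:large}, a large $p$ or $p'$ other than $6$ contributes the factor $1$ or $2$.

In type $A$ it follows that $\gamma_0\mid6$, since $p$ and $p'$ are coprime. But $\gamma_0=4$ for $n=3$, and $\gamma_0\ge12$ for $n\ge4$.

In the other types $p>6$, so each odd prime factor of $\gamma_0$ divides one of $p,p'$ that is not large. This is false for the prime factors of $2n-1$ in type $D_n$, for $13$ in type $E_6$, and for $19$ in type $E_7$.

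In type $E_8$, the primes $3$ and $5$ and the condition $2\mid pp'$ force $(p,p')=(35,36)$ and $d=42$. Some $\sigma$ fixes $\zeta_{42}$ and sends $\zeta_{35}$ to $\zeta_{35}^8$. Here $k=5$ and $3<m_2=7<8$, contrary to Lemma \ref{lemma:rigid}.

\subsection{The case $p=h+1$ in types $A$, $D$ and $E_6$}

The character of the basic representation of the affine algebra is the theta function of $Q$ divided by $\eta^r$ \cite[Chapter 12]{K}. Specializing this formula gives
\begin{equation}\label{eq:levelone}
K_{h+1,p'}=\frac{K_{h,p'}\,\Theta}{\eta(p'\tau)^r},\qquad\Theta:=\sum_{\alpha\in Q}q^{\frac{p'}2\left|\alpha+\frac\rho{p'}\right|^2}.
\end{equation}
By \eqref{eq:macdonald}, $\Theta$ is a product. Its dual series is
\[
G=\sum_{\mu\in P}e^{2\pi i(\mu,\rho)/p'}q^{|\mu|^2/2p'}.
\]
The Weyl orbit of a minuscule weight $\nu$ contributes the coefficient $D_{p'}(\nu)>0$.

\emph{Type $A_{n-1}$.} The first nonconstant term is $2D_{p'}(\nu_1)q^{1/d}$ with $d=2np'/(n-1)$, and $p'$ is large. By Corollaries \ref{cor:test}(c) and \ref{cor:large}, $d$ is an integer, and either $n-1$ divides $4$ or $p'=6$. Since $p'$ is prime to $n+1$, three cases remain.

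If $n=5$, then $p'$ is odd, so $d=5p'/2$ is not an integer.

If $n=3$, then $M=3p'$ is odd and $G=1+bz+O(z^3)$ with $b=2D_{p'}(\nu_1)$. Now $|2A(2)|=b^2+2b>b$. By \eqref{eq:PF}, $2A(2)$ is not a conjugate of $A(1)=b$, contrary to Corollary \ref{cor:test}(a).

If $n=4$ and $p'=6$, then $M=48$ and $G=1+b(3)z^3+b(4)z^4+O(z^8)$ with $b(3),b(4)>0$. So $A(7)\ne0$, contrary to Corollary \ref{cor:test}(b).

\emph{Type $E_6$.} The smallest nonzero norms in $P$ are $\frac43$, $2$ and $\frac{10}3$. With $M=3p'$ we have
\[
G=1+bz^2+b(3)z^3+O(z^5),\qquad b=2D_{p'}(\nu_1).
\]
Hence $p'$ is even and $b\in\Q(\zeta_{3p'/2})$. If $4\mid p'$, then $p'$ is large, and Corollary \ref{cor:large} is violated. Otherwise $\gcd(4,M)=2$. But $|4A(4)|=2b^2+4b>2b$, so $4A(4)$ is not a conjugate of $2A(2)$.

\emph{Type $D_n$.} We take $P=\Z^n\cup(\Z+\frac12)^n$ and $\rho=(0,1,\dots,n-1)$, and we put $y_j=j/p'$ for $0\le j<n$. Since $p'\ge2n$, we have $y_j<\frac12$. Define $\Theta'$ like $\Theta$, with $\Z^n$ in place of $Q$. It has no zeros, by the triple product identity. So $\Theta(2\tau)/\Theta'(2\tau)$ is a product. With $M=16p'$, its dual series is $1+R$, where
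\[
R=\prod_{j=0}^{n-1}\frac{\sum_{t\in\Z+\frac12}e^{2\pi ity_j}z^{4t^2}}{\sum_{t\in\Z}e^{2\pi ity_j}z^{4t^2}}=bz^n\big(1-D_{p'}(\nu_1)z^4+O(z^8)\big),
\]
and $b$ is twice the quantum dimension of a half-spin representation.

We claim that $n\equiv4\pmod8$. If $n>4$, then $A(n+4)=-bD_{p'}(\nu_1)\ne0$. Every proper divisor of $n+4$ is less than $n_1=n$. By Corollary \ref{cor:test}, $d=16p'/(n+4)$ is an integer and $bD_{p'}(\nu_1)\in\Q(\zeta_d)$. By \eqref{eq:PF}, also $D_{p'}(\nu_1)^2\in\Q(\zeta_d)$. If $p'$ is large, Corollary \ref{cor:large} shows that $n+4$ divides $32$. If $p'=2n$, then $n+4$ divides $32n$, and hence divides $128$. This proves the claim.

Now put $z=e^{\pi i/4}e^{-\pi s/4}$ with $s>0$. As $n\equiv4\pmod8$,
\[
R=-\prod_{j=0}^{n-1}\frac{\sum_{t\in\Z+\frac12}e^{2\pi ity_j-\pi st^2}}{\sum_{t\in\Z}(-1)^te^{2\pi ity_j-\pi st^2}}
=-\prod_{j=0}^{n-1}\frac{\sum_{t\in\Z}(-1)^te^{-\pi(y_j-t)^2/s}}{\sum_{t\in\Z+\frac12}e^{-\pi(y_j-t)^2/s}}.
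\]
This is real, and it tends to $0$ as $s\to\infty$. It tends to $-\infty$ as $s\to0$, because
\[
\sum_j\Big(\big(\tfrac12-y_j\big)^2-y_j^2\Big)=\frac n4\Big(1-\frac{2n-2}{p'}\Big)>0.
\]
So $1+R$ has a zero, contrary to Proposition \ref{prop:unit}.

\subsection{The case $p=h+1$ in types $E_7$ and $E_8$}

We return to \eqref{eq:GK}. The weights of level one form a single orbit of the extended affine Weyl group. Hence $D_p(\nu)=\pm1$ if $\nu+\rho$ is $W$-equivalent to $\rho+p\mu$ for some $\mu\in P$, and $D_p(\nu)=0$ otherwise. Writing $\nu=\nu_\mu$ in the first case, we get
\begin{equation}\label{eq:GE}
G=\sum_{\mu\in P}\pm D_{p'}(\nu_\mu)\,q^{(p|\mu|^2+2(\mu,\rho))/2p'}.
\end{equation}
Note that $(\nu_\mu+\rho,\theta)$ is the maximum of $(\rho+p\mu,\alpha)$ over all roots $\alpha$.

\emph{Type $E_7$.} With $M=4p'$, the weight $\mu$ contributes to the index $38|\mu|^2+4(\mu,\rho)$. The weights of norm $\frac32$ give the indices $3,7,11,\dots$, and the roots give $8,12,\dots$. All other nonzero weights have norm at least $\frac72$. They give indices above $11$, by the Cauchy--Schwarz inequality and $|\rho|^2=\frac{399}2$. So
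\[
G=1+b(3)z^3+b(7)z^7+b(8)z^8+O(z^{11}).
\]
The indices $3$ and $7$ come only from the two lowest weights of the $56$-dimensional representation. For these, $(\nu_\mu,\theta)$ equals $1$ and $3$.

Thus $b(3)=\pm D_{p'}(\nu_1)\ne0$. Hence $3\mid p'$ and $b(3)\in\Q(\zeta_{4p'/3})$. By Corollary \ref{cor:large}, $p'$ is not large, so $p'=21$. Then $p'-h=3$, so $b(7)\ne0$ and $A(10)=-b(3)b(7)\ne0$. As $\gcd(10,84)=2$, this contradicts Corollary \ref{cor:test}(b).

\emph{Type $E_8$.} With $M=p'$, the weight $\mu$ contributes to the index $\frac{31}2|\mu|^2+(\mu,\rho)$. Since $|\rho|^2=620$, this exceeds $12$ when $|\mu|^2\ge4$. So $G=1+b(2)z^2+b(3)z^3+\cdots$, where the indices $2$ and $3$ come from the unique roots of heights $-29$ and $-28$. For these, $(\nu_\mu,\theta)$ equals $4$ and $5$.

Suppose that $p'\ge35$. Then $A(2)=b(2)$ and $A(3)=b(3)$ are nonzero. By Corollary \ref{cor:test}, $6\mid p'$ and $b(3)\in\Q(\zeta_{p'/3})$. By Corollary \ref{cor:large}, $p'$ is not large, so $p'=36$. The automorphism $\zeta_{36}\mapsto\zeta_{36}^{13}$ fixes $\zeta_{12}$. Here $k=6$ and $7<m_3=11<13$, contrary to Lemma \ref{lemma:rigid}. Hence $p'\le34$.

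\subsection{The three exceptional products}

Let $\g=E_8$ and $p'=30+k$ with $k\in\{2,3,4\}$. We apply Lemma \ref{lemma:valence} to $F_1=K_{31,p'}/\eta^7$, which has weight $\frac12$.

By \cite[Proposition 3.4]{FKW}, every modular transform of $K_{p,p'}$ is a linear combination of the sums obtained from \eqref{eq:K} on replacing $\rho/p$ and $\rho/p'$ by $(\lambda+\rho)/p$ and $(\mu+\rho)/p'$, where $\lambda\in P_{p-h}$ and $\mu\in P_{p'-h}$. Each power of $q$ in such a sum is $q^{|v|^2/2pp'}$, with $v\in P$ and $(v,\alpha)\not\equiv0\pmod p$ for all roots $\alpha$. So $v$ is regular and $|v|\ge|\rho|$. Therefore $F_1$ has order at least $10/p'-7/24>0$ at every cusp.

For $k=2,3,4$, the series $F_1$ has
\[
\alpha=\tfrac1{48},\ \tfrac{81}{88},\ \tfrac{961}{408},\qquad\beta=\tfrac1{48},\ \tfrac1{88},\ \tfrac1{408},
\]
and by \eqref{eq:GE} its dual series is a series in $q^{1/p'}$. Let $X$ be the corresponding function in \eqref{eq:E8}, and put $F_2=q^\alpha J_1X$. By the triple or quintuple product identity, $F_2$ is a unary theta series of weight $\frac12$. Its exponents have period $p'$ and mean $24\beta$. The bounds of Lemma \ref{lemma:valence} with $d=p'$ are $16$, $20$ and $18$. It is thus enough to compare $q^{-\alpha}F_1$ and $q^{-\alpha}F_2$ modulo $q^{16}$, $q^{20}$ and $q^{16}$.

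To these orders only $0$ and the roots contribute to $\Theta$. Indeed, vectors of norm $4$ have height at least $-46$, and longer vectors are excluded by the Cauchy--Schwarz inequality. By \eqref{eq:count}, \eqref{eq:macdonald} and \eqref{eq:levelone}, the required congruence becomes
\[
1+\frac{q^{k+1}+q^{k+7}+q^{k+11}+q^{k+13}}{1-q}\equiv X\prod_{i=1}^8(q^{m_i+1};q)_{k-1}.
\]
To the same orders, the right-hand side reduces for $k=2,3,4$ to
\[
\frac{1-q^8}{(q^3;q)_3(q^{11};q^2)_2},\qquad\frac{1-q^{12}}{(q^4;q)_4(q^{16};q)_2},\qquad\frac{1-q^{14}}{(q^5;q)_5(1-q^{11})}.
\]
Expanding these three rational functions gives the left-hand side. This proves \eqref{eq:E8} and completes the proof. \qed

\begin{thebibliography}{MPS}

\bibitem[BF1]{BF1} A. G. Bytsko and A. Fring, \emph{Anyonic interpretation of Virasoro characters and the thermodynamic Bethe ansatz}, Nuclear Phys. B 521 (1998); arXiv:hep-th/9711113.

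\bibitem[BF2]{BF2} A. G. Bytsko and A. Fring, \emph{Factorized combinations of Virasoro characters}, Comm. Math. Phys. 209 (2000); arXiv:hep-th/9809001.

\bibitem[C]{C} P. Christe, \emph{Factorized characters and form factors of descendant operators in perturbed conformal systems}, Internat. J. Modern Phys. A 6 (1991), 5271--5286.

\bibitem[CG]{CG} A. Coste and T. Gannon, \emph{Remarks on Galois symmetry in rational conformal field theories}, Phys. Lett. B 323 (1994), 316--321.

\bibitem[DMS]{DMS} P. Di Francesco, P. Mathieu and D. S\'en\'echal, \emph{Conformal Field Theory}, Springer, 1997.

\bibitem[ES]{ES} W. Eholzer and N.-P. Skoruppa, \emph{Product expansions of conformal characters}, Phys. Lett. B 388 (1996); arXiv:hep-th/9607165.

\bibitem[FKW]{FKW} E. Frenkel, V. Kac and M. Wakimoto, \emph{Characters and fusion rules for $W$-algebras via quantized Drinfeld--Sokolov reduction}, Comm. Math. Phys. 147 (1992), 295--328.

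\bibitem[HM]{HM} D. Hickerson and E. Mortenson, \emph{Hecke-type double sums, Appell--Lerch sums, and mock theta functions, I}, Proc. London Math. Soc. (3) 109 (2014), 382--422.

\bibitem[K]{K} V. Kac, \emph{Infinite Dimensional Lie Algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KP]{KP} V. Kac and D. Peterson, \emph{Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. 53 (1984), 125--264.

\bibitem[KW]{KW} V. Kac and M. Wakimoto, \emph{A remark on boundary level admissible representations}, C. R. Math. Acad. Sci. Paris 355 (2017), 128--132.

\bibitem[KL]{KL} D. Kubert and S. Lang, \emph{Modular Units}, Springer, 1981.

\bibitem[M]{M} E. Mortenson, \emph{On Hecke-type double-sums and general string functions for the affine Lie algebra $A_1^{(1)}$}, Ramanujan J.

\bibitem[MPS]{MPS} E. Mortenson, O. Postnova and D. Solovyev, \emph{On string functions and double-sum formulas}, arXiv:2107.06225.

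\bibitem[S]{S} J. Stembridge, \emph{The partial order of dominant weights}, Adv. Math. 136 (1998), 340--364.

\end{thebibliography}

\end{document}
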